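# Ferrers Diagrams and the Number of Gröbner Bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be an ideal of $K[x,y]$ whose quotient has dimension $n$. Each monomial order selects a Ferrers diagram with $n$ cells as a basis of the quotient, and these diagrams index the reduced Gröbner bases of $I$. Since 1999 their largest possible number has been known to lie between the orders $n\log n$ and $n^{4/3}$. We prove that it is at most $3n\log n$ over every field, so that $n\log n$ is the true order. We also show that the largest universal Gröbner basis has size of order $n^{3/2}\log n$, and that the largest number of Gröbner bases of an ideal generated in degree at most $D$ has order $D^2\log D$. For sets of $n$ points of $\mathbf F_p^2$ we find the order of the maximum uniformly in $n$ and $p$. In three or more variables we lower the Onn–Sturmfels exponent, without determining the true one.

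## Introduction

We identify the monomial $x^iy^j$ with the *cell* $(i,j)$, which lies in column $i$ and row $j$ of the positive quadrant. A finite set of cells is a *Ferrers diagram* if it contains all divisors of each of its monomials. Every Ferrers diagram with $n$ cells is contained in
$$H_n=\{(i,j)\;:\;(i+1)(j+1)\le n\}. \tag{I.1}$$
Throughout, $K$ is a field and logarithms are natural.

Let $I\subseteq K[x,y]$ be an ideal of *colength* $n$, that is, $\dim K[x,y]/I=n$. A set $L$ of $n$ cells is *basic* for $I$ if its monomials give a basis of the quotient. When $I$ is the ideal of $n$ distinct points $(x_k,y_k)$, this means that the determinant
$$\Delta_L=\det\big\|\,x_k^{\,i}\,y_k^{\,j}\,\big\|_{1\le k\le n,\ (i,j)\in L} \tag{I.2}$$
does not vanish.

For each monomial order, the monomials outside the initial ideal of $I$ form a basic Ferrers diagram, which we call an *initial diagram*. We write $g(I)$ for the number of initial ideals of $I$. This is the number of reduced Gröbner bases, with leading terms marked, and also the number of maximal cones in the Gröbner fan of Mora and Robbiano [13]. The union of the reduced Gröbner bases is the *universal Gröbner basis* $\mathcal U(I)$. The same definitions apply in $d$ variables.

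How large can $g(I)$ be? Onn and Sturmfels [14] proved, for ideals of $n$ points and fixed $d$, that
$$g(I)=O\big(n^{2d(d-1)/(d+1)}\big). \tag{I.3}$$
Babson, Onn and Thomas [2, Corollary 2.5] extended this to all ideals of colength $n$ and bounded $\mathcal U(I)$ as well. In the plane their results read
$$g(I)=O(n^{4/3}),\qquad |\mathcal U(I)|=O(n^{11/6}). \tag{I.4}$$
To our knowledge these are the best published general bounds.

For generic points the initial diagrams are the *corner cuts*, namely the Ferrers diagrams that a line separates from the rest of the quadrant [14]. Corteel, Rémond, Schaeffer and Thomas [6] showed that the number of corner cuts with $n$ cells has order $n\log n$. This does not determine the maximum, because special configurations can have more Gröbner bases than generic ones. A configuration of seven points from [14] has ten, while seven generic points have eight (see [4]).

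Our main result closes the gap.

**Theorem I.1.** *For every field $K$ and every ideal $I\subseteq K[x,y]$ of colength $n\ge2$,*
$$g(I)\le 3\,n\log n. \tag{I.5}$$
*Consequently, when $K$ is infinite, the maximum of $g(I)$ has order $n\log n$.*

The proof rests on three facts. The first is the usual optimality of a greedy basis [2, Proposition 2.2]. It holds in any number of variables.

**Proposition I.1.** *Let $c_1\prec\cdots\prec c_n$ be the cells of the initial diagram for a monomial order $\prec$, and let $l_1\prec\cdots\prec l_n$ be those of any basic set. Then $c_k\preceq l_k$ for all $k$.*

For $t>0$, give the cell $(i,j)$ the weight
$$w_t(i,j)=t\,i+j .$$
When $t$ is irrational this defines a monomial order, whose initial diagram we denote by $\mu(t)$. The function $\mu(t)$ jumps at finitely many rational values of $t$, which we call the *walls* of $I$. We always write a wall as $b/a$ in lowest terms.

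**Proposition I.2.** *Let $\mu^-$ and $\mu^+$ be the values of $\mu(t)$ just before and just after the wall $b/a$. There is a bijection from $\mu^-$ to $\mu^+$ that translates each cell by a nonnegative integer multiple of $(-a,b)$.*

The exponent $4/3$ in I.4 comes from measuring this motion by the sum of the cells, which runs along a convex lattice polygon in a square of side $n^2$. It appears again if one applies Dey's bound for parametric matroids [7], and that bound is attained by general matroids [9]. We measure the motion instead by
$$\psi(i,j)=\log\frac{j+1}{i+1},\qquad \Psi(\mu)=\sum_{c\in\mu}\psi(c). \tag{I.6}$$
The total change of $\Psi$ is only $O(n\log n)$. On the other hand, the shape of $H_n$ forces every long step to change $\psi$ by a definite amount.

**Proposition I.3.** *Let $a,b\ge1$, and suppose that $c$ and $c'=c+(-a,b)$ both lie in $H_n$. Then $\psi(c')>\psi(c)$ and*
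$$ab\le 4n\,\sinh^2\!\Big(\frac{\psi(c')-\psi(c)}4\Big). \tag{I.7}$$

Thus the walls with $ab>n$ are controlled by $\Psi$, and those with $ab\le n$ can simply be counted. Separating short exchanges from long ones by means of a monotone quantity is an old device in parametric optimization (see Gusfield [12]). What is particular to our problem is the choice I.6 together with the inequality I.7.

We can also replace the second bound in I.4 by a sharp one, and we can drop the assumption of finite colength.

**Theorem I.2.** *Every ideal $I\subseteq K[x,y]$ of colength $n\ge2$ satisfies $|\mathcal U(I)|=O(n^{3/2}\log n)$. When $K$ is infinite, this order is attained for all large $n$.*

**Theorem I.3.** *If $I\subseteq K[x,y]$ is generated by polynomials of degree at most $D$, where $D\ge2$, then*
$$g(I)\le 6D^2\log D+D .$$
*When $K$ is infinite, the order $D^2\log D$ is attained.*

Zhang and Stigler [18] studied the same question for subsets of $\mathbf F_p^d$, where $g$ bounds the number of minimal polynomial models of a data set. For $n\ge p$ points in the plane their bound is $O((np)^{2/3})$. To treat this case we need corner cuts confined to a rectangle, and a substitute for generic points.

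By an *$n$-cut* of a rectangle $B$ of cells we mean the set of its $n$ lightest cells for some $w_t$ with $t$ irrational. Put
$$B_p=\{(i,j):0\le i<p,\ 0\le j<p-1\},\qquad \lambda=\min\big(n,\ p^2/n\big). \tag{I.8}$$

**Proposition I.4.** *For positive integers $n,p$ with $2\le n\le p^2/2$, the rectangle $B_p$ has at least $\frac1{400}\,n\log\lambda$ distinct $n$-cuts.*

**Proposition I.5.** *Let $p$ be a prime, let $\omega$ be a primitive root modulo $p$, and let $n\le p(p-1)$. Every Ferrers diagram $\mu\subseteq B_p$ with $n$ cells is basic for the ideal of the points*
$$(k,\omega^k)\in\mathbf F_p^2\qquad(0\le k<n). \tag{I.9}$$

**Theorem I.4.** *Let $p$ be a prime and $2\le n\le p^2/2$. Let $G(n,p)$ be the maximum of $g(I)$ over the ideals of $n$-element subsets of $\mathbf F_p^2$. Then*
$$\tfrac1{400}\,n\log\lambda\ \le\ G(n,p)\ \le\ 6\,n\log\lambda . \tag{I.10}$$

A subset of $\mathbf F_p^2$ and its complement have equally many reduced Gröbner bases [8], so the restriction $n\le p^2/2$ loses nothing.

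Our last result shows that the exponent in I.3 is too large in every higher dimension too.

**Theorem I.5.** *Fix $d\ge3$. Every ideal of colength $n\ge2$ in $K[x_1,\dots,x_d]$ satisfies $g(I)=O(n^{e_d}\log n)$, where*
$$e_d=\frac{2d(d-1)}{d+1}-\frac{2(d-1)(d-2)}{3(d+1)(d^2-d-1)}. \tag{I.11}$$

There are four sections. Section 1 proves the first three propositions and the inequality I.5. In Section 2 we count cuts, complete the proof of Theorem I.1 and deduce Theorem I.3. Section 3 contains the constructions for Theorems I.2 and I.4. Theorem I.5 is proved in Section 4.

## 1. Basic properties of initial diagrams

### Proof of Proposition I.1

Modulo $I$, each monomial is a combination of monomials of the initial diagram that do not exceed it. If $l_k\prec c_k$, then $l_1,\dots,l_k$ would all lie, modulo $I$, in the span of $c_1,\dots,c_{k-1}$. This contradicts their independence. **Q.E.D.**

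Two consequences will be used repeatedly. First, $\mu(t)$ is the unique basic set of least total weight for $w_t$. Second, the initial diagram depends only on the restriction of the order to $H_n$, since Proposition I.1 characterizes it among the basic subsets of $H_n$. In particular, $\mu(t)$ can jump only at the finitely many rational $t$ for which two cells of $H_n$ have equal weight.

We also recall that, on any finite set of monomials, a monomial order agrees with the order given by some positive weight vector (see [16, Chapter 1]). After a small perturbation and a rescaling, this weight is $w_t$ with $t$ irrational. So every initial diagram is one of the $\mu(t)$.

### Proof of Proposition I.2

Let $t=b/a$. Choose irrational numbers $t'<t<t''$ so close to $t$ that $\mu(t')=\mu^-$, $\mu(t'')=\mu^+$, and every strict inequality between $w_t$-weights of cells of $H_n$ remains valid for $w_{t'}$ and $w_{t''}$.

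List the cells of $\mu^-$ as $c_1,\dots,c_n$ and those of $\mu^+$ as $c'_1,\dots,c'_n$, both by increasing $w_{t'}$. Proposition I.1 gives
$$w_{t'}(c_k)\le w_{t'}(c'_k), \tag{1.1}$$
and hence, by the choice of $t'$,
$$w_t(c_k)\le w_t(c'_k). \tag{1.2}$$
The same argument with $t''$ shows that the total $w_t$-weight of $\mu^+$ is at most that of $\mu^-$. Thus equality holds in 1.2 for every $k$.

Since $a$ and $b$ are coprime, $c'_k-c_k=m_k(-a,b)$ for an integer $m_k$. Now 1.1 says that $m_k\,a\,(t-t')\ge0$, so $m_k\ge0$. **Q.E.D.**

### Proof of Proposition I.3

Write $c=(X-1,Y-1)$ and $c'=(X'-1,Y'-1)$, and set
$$u=\tfrac12\log(X/X'),\qquad v=\tfrac12\log(Y'/Y).$$
Both numbers are positive, and $\psi(c')-\psi(c)=2(u+v)$. We have
$$a=X-X'=2\sqrt{XX'}\,\sinh u,\qquad b=Y'-Y=2\sqrt{YY'}\,\sinh v .$$
Since $XY\le n$ and $X'Y'\le n$, multiplication gives $ab\le4n\sinh u\sinh v$. Finally,
$$\sinh u\,\sinh v=\tfrac12\big(\cosh(u+v)-\cosh(u-v)\big)\le\sinh^2\tfrac{u+v}2 .$$
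This proves I.7. **Q.E.D.**

Call a wall $b/a$ *short* if $ab\le n$, and *long* otherwise.

**Lemma 1.1.** *The ideal $I$ has exactly $g(I)-1$ walls. If $|\Psi(\mu)|\le S$ for all its initial diagrams, then at most $1.04\,S$ of the walls are long.*

**Proof.** At each wall the bijection of Proposition I.2 moves at least one cell, and by Proposition I.3 every move increases $\psi$. So $\Psi(\mu(t))$ increases strictly at each wall. No diagram can therefore recur, which proves the first assertion.

At a long wall some cell moves by $(-ma,mb)$ with $m\ge1$, and $(ma)(mb)>n$. By I.7, the corresponding increase $\delta$ of $\psi$ satisfies $\sinh(\delta/4)>1/2$. That is,
$$\delta>4\log\frac{1+\sqrt5}2>1.924 .$$
The total increase of $\Psi$ is at most $2S$, and $2/1.924<1.04$. **Q.E.D.**

### Proof of the inequality I.5

If the rows of a Ferrers diagram $\mu$ have lengths $\mu_0,\mu_1,\dots$, with sum $n$, then
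$$0\le\sum_{(i,j)\in\mu}\log(i+1)=\sum_j\log\mu_j!\le\log n!\,. \tag{1.3}$$
The same bounds hold for the sum of $\log(j+1)$. Thus we may take $S=\log n!$ in Lemma 1.1. The number of short walls is at most $\sum_{a\le n}n/a\le n(1+\log n)$. Hence
$$g(I)\le1+n(1+\log n)+1.04\log n!\,.$$
Using $\log n!\le(n+1)\log n-n+1$, we obtain
$$g(I)\le 2.04\,n\log n+1.04\log n+2.04 . \tag{1.4}$$
For $n\ge4$ the right side is at most $3n\log n$. For $n=2,3$ there are only $n$ Ferrers diagrams with $n$ cells, and I.5 is immediate. **Q.E.D.**

The same argument gives more when the diagrams are confined to a square.

**Proposition 1.1.** *If $I$ has colength $n$ and all its initial diagrams lie in the square $0\le i,j<p$, then*
$$g(I)\le1+2.04\,n\,\big(1+\log(p^2/n)\big). \tag{1.5}$$

**Proof.** Let $\mu$ be an initial diagram. It has at most $p$ rows. From $\log m!\ge m\log(m/e)$ and the convexity of $m\log(m/e)$, we get
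$$\sum_{(i,j)\in\mu}\log(i+1)=\sum_{j<p}\log\mu_j!\ \ge\ n\log\frac n{ep}.$$
Also $\sum\log(j+1)\le n\log p$. Together with the transposed estimates, this allows us to take $S=n(1+\log(p^2/n))$ in Lemma 1.1.

By Proposition I.2, every wall has $a,b<p$. So the number of short walls is at most
$$\sum_{a=1}^{p}\min(p,n/a)\le\int_0^p\min(p,n/u)\,du=S .$$
Adding the two counts gives 1.5. **Q.E.D.**

## 2. Corner cuts in a rectangle

We begin by showing that a single cut cannot serve for two rational weights of small height. The last step of the proof is a periodicity argument of the kind introduced by Fine and Wilf [10].

**Lemma 2.1.** *Let $B$ be the rectangle $0\le i<P$, $0\le j<Q$, and let $0<n<PQ$. Let $E$ be the set of positive reduced fractions $b/a$ with*
$$4ab\le\min(n,\,PQ-n),\qquad 2a\le P,\qquad 2b<Q. \tag{2.1}$$
*Then $B$ has at least $|E|/2$ distinct $n$-cuts.*

**Proof.** For an $n$-cut $\mu$, let $J_\mu$ be the set of $t>0$ for which every cell of $\mu$ is strictly lighter than every cell of $B\setminus\mu$. These sets are disjoint open intervals, and they cover the positive irrationals. If there are $g$ cuts, exactly $g-1$ positive numbers remain uncovered. It is therefore enough to show that each $J_\mu$ contains at most one element of $E$.

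Let $b/a\in J_\mu\cap E$, and let $h(i)$ be the height of column $i$ of $\mu$. The function $h$ is nonincreasing. Two cells of $B$ with equal $w_{b/a}$-weight are either both in $\mu$ or both outside it. Applied to $(i+a,j)$ and $(i,j+b)$, this gives
$$j<h(i+a)\iff j<h(i)-b\qquad(0\le i<P-a,\ \ 0\le j<Q-b). \tag{2.2}$$
In particular, $h(i)-h(i+a)\le b$. Since $h$ is monotone and $a<P$, it drops by at most $b$ over any distance at most $a$. Hence it drops by at most $2b$ over any distance at most $2a$.

Call a column *full* if its height is $Q$, *empty* if its height is $0$, and *partial* otherwise. The partial columns are consecutive. We claim that there are at least $2a$ of them. If not, each of the four possible cases contradicts 2.1:

- If there are both full and empty columns, then $Q\le2b$.
- If there are empty columns but no full ones, then $n\le(2a-1)\,2b$.
- If there are full columns but no empty ones, then $PQ-n\le(2a-1)\,2b$.
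- If all columns are partial, then $P<2a$.

Next, if columns $i$ and $i+a$ are both partial, then
$$h(i+a)=h(i)-b. \tag{2.3}$$
Indeed, 2.2 with $j=0$ gives $h(i)>b$. We may then take $j=h(i)-b$ in 2.2 to obtain $h(i+a)\le h(i)-b$, and the reverse inequality is already known.

Now suppose that $b'/a'$ also lies in $J_\mu\cap E$. By the claim, there are $a+a'$ consecutive partial columns. Permute them by moving the first $a'$ to the right by $a$, and the last $a$ to the left by $a'$. The changes of height along this permutation add up to zero. By 2.3, applied to both fractions, their sum is $-a'b+ab'$. Thus $b/a=b'/a'$. **Q.E.D.**

**Lemma 2.2.** *Let $X,Y$ be positive reals with $1\le X\le Y^2$, and put $Z=\min(X,Y)$. The number of coprime pairs of positive integers $a,b\le Y$ with $ab\le X$ is at least*
$$\frac X8\Big(1+\log\frac Z{\sqrt X}\Big).$$

**Proof.** For each integer $1\le b\le\sqrt X$, put $A_b=\min(Z,X/b)$, so that $A_b\ge b$. The number of $a\le A_b$ coprime to $b$ is at least
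$$\varphi(b)\lfloor A_b/b\rfloor\ge\frac{\varphi(b)}{2b}\,A_b ,$$
where $\varphi$ is Euler's function.

With $q$ running over primes, we have $\varphi(b)/b\ge1-\sum_{q\mid b}1/q$ and $\sum_q q^{-2}<1/2$. Hence $\sum_{b\le m}\varphi(b)/b\ge m/2$ for every integer $m\ge1$. Since $A_b$ is nonincreasing, summation by parts shows that the number of pairs is at least $\frac14\sum_bA_b$.

Finally, $\sum_bA_b\ge A_1=Z$, and also
$$\sum_bA_b\ge\int_1^{\sqrt X}\min(Z,X/u)\,du=X-Z+X\log\frac Z{\sqrt X}.$$
Averaging these two estimates proves the lemma. **Q.E.D.**

### Proof of Proposition I.4

For $n<8$ a single cut suffices. Let $n\ge8$, so that $p\ge4$. Take
$$P=p,\qquad Q=p-1,\qquad X=n/8,\qquad Y=p/4 .$$
Then $1\le X\le Y^2$ and $PQ-n\ge p^2/2-p\ge n/2$. So every pair counted in Lemma 2.2 satisfies 2.1. Moreover,
$$\frac{Z^2}X=\min\Big(\frac n8,\ \frac{p^2}{2n}\Big)\ge\max\Big(1,\ \frac\lambda8\Big),$$
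which gives $1+\log(Z/\sqrt X)\ge\frac13\log\lambda$. The two lemmas now yield at least $\frac1{384}\,n\log\lambda$ cuts. **Q.E.D.**

When $p=n+1$, we have $\lambda=n$, and $B_p$ contains every Ferrers diagram with $n$ cells. Its $n$-cuts are then the ordinary corner cuts. We recover the lower bound of [6] in the form
$$\#\{\text{corner cuts with $n$ cells}\}\ \ge\ \tfrac1{400}\,n\log n\qquad(n\ge2). \tag{2.4}$$

### Proof of Theorem I.1

The inequality I.5 was proved in Section 1. For the lower bound we follow [14]. Each $\Delta_\mu$ is a nonzero polynomial in the coordinates of the points. So when $K$ is infinite, there are $n$ points for which all Ferrers diagrams with $n$ cells are basic. For their ideal, $\mu(t)$ is the set of the $n$ lightest cells of the quadrant, and 2.4 applies. **Q.E.D.**

### Proof of Theorem I.3

We may assume $I\ne0$. Write $I=fJ$, where $f$ is the greatest common divisor of the given generators. Then $J$ is generated by polynomials of degree at most $D$ without a common factor. If $J$ is proper, then over the algebraic closure of $K$ two suitable linear combinations of these generators are coprime. By Bézout's theorem, $J$ has colength at most $D^2$.

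For every monomial order we have $\operatorname{in}(I)=\operatorname{in}(f)\operatorname{in}(J)$. Both factors are determined by the restriction of the order to a fixed finite set. So it is enough to consider the orders $w_t$.

As $t$ increases, each change of $\operatorname{in}(f)$ raises its exponent of $x$. There are thus at most $D$ such changes. By Lemma 1.1 and I.5, the ideal $\operatorname{in}(J)$ changes at most $6D^2\log D-1$ times. (It never changes if the colength is $0$ or $1$.) This proves the upper bound.

For sharpness, take $n=D(D+1)/2$ points as in the proof of Theorem I.1. For $t$ near $1$ the initial diagram is the triangle $i+j<D$. The corresponding reduced Gröbner basis consists of polynomials of degree $D$, and 2.4 finishes the proof. **Q.E.D.**

## 3. Two families of examples

Our first family keeps about $\sqrt n$ corners in place while the bottom rows run through a constant fraction of all corner cuts of a given size.

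### Proof of Theorem I.2

A Ferrers diagram with $k$ distinct row lengths has at least $k(k+1)/2$ cells, and its monomial ideal has $k+1$ minimal generators. So each reduced Gröbner basis has at most $\sqrt{2n}+1$ elements. The upper bound now follows from I.5.

For the lower bound, let $K$ be infinite and $n$ large. Set
$$r=\big\lfloor\tfrac43\sqrt n\big\rfloor,\qquad m=n-\tfrac12r(r+1),\qquad h=\big\lfloor\sqrt{2m}\big\rfloor .$$
Then $m=n/9+O(\sqrt n)$ and $r-h\ge\sqrt n/2$.

Choose a set $A$ of $m$ points, not containing the origin, such that $\Delta_L(A)\ne0$ for every set $L$ of $m$ cells in the square $0\le i,j\le n$. This requires only that finitely many nonzero polynomials not vanish. Put
$$I=(x,y)^r\cap I(A). \tag{3.1}$$
By the Chinese remainder theorem, $I$ has colength $n$. Let $T$ be the triangle $i+j<r$. All monomials outside $T$ vanish modulo $(x,y)^r$. Hence the basic sets are exactly the sets $T\cup L$, where $L$ consists of $m$ cells outside $T$ and $\Delta_L(A)\ne0$.

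At least half of the corner cuts with $m$ cells have at most $h$ rows. To see this, note that transposition preserves corner cuts. A corner cut with $u$ rows and at least $u$ columns contains $(0,u-1)$ and $(u-1,0)$. It therefore contains all cells with $i+j<u$, so that $u(u+1)/2\le m$ and $u\le h$.

Let $\nu$ be a corner cut with $m$ cells and at most $h$ rows, say the set of the $m$ lightest cells for $w_t$. Define
$$s(i,j)=(i+r-j,\ j),\qquad w'(i,j)=t\,i+(1+t)\,j .$$
Every cell outside $T$ is the image under $s$ of a cell of the quadrant. Since $h\le r$, the set $s(\nu)$ consists of cells outside $T$, and it lies in the square $0\le i,j\le n$. Furthermore,
$$w'(s(c))=w_t(c)+tr .$$
Hence $s(\nu)$ is the set of the $m$ lightest cells outside $T$ for $w'$. It follows that $T\cup s(\nu)$ is the basic set of least weight, and so it is an initial diagram.

For $h\le j\le r$, the monomial $x^{r-j}y^j$ is a minimal generator of the corresponding initial ideal. Consider the element of the reduced Gröbner basis with this leading term. It lies in $(x,y)^r$, so it involves no monomial of $T$. It vanishes on $A$, so by Cramer's rule and the choice of $A$ it involves every monomial of $s(\nu)$. Its support is thus exactly
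$$\{(r-j,j)\}\cup s(\nu).$$
This support determines both $j$ and $\nu$, because $s(\nu)$ lies below row $h$. By 2.4 we conclude that
$$|\mathcal U(I)|\ \ge\ \frac{\sqrt n}2\cdot\frac{m\log m}{800},$$
which has order $n^{3/2}\log n$. **Q.E.D.**

Our second family is I.9. Its first $p-1$ points are those of Welch's construction of Costas arrays (see [11]). The proof below is the classical argument for confluent Vandermonde determinants.

### Proof of Proposition I.5

The points I.9 are distinct, since $p$ and $p-1$ are coprime. Let $\mu_j$ be the length of row $j$ of $\mu$. If $\Delta_\mu=0$, there is a nonzero polynomial $F(z)=\sum_{k<n}f_kz^k$ over $\mathbf F_p$ with
$$\sum_kf_k\,k^i\,\omega^{jk}=0\qquad\text{for all }(i,j)\in\mu .$$
For $i<\mu_j\le p$, the binomial coefficient $\binom ki$ is a polynomial in $k$ of degree $i$ over $\mathbf F_p$. Consequently
$$\sum_kf_k\binom ki\,\omega^{j(k-i)}=0\qquad(0\le i<\mu_j).$$
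The left side is the coefficient of $(z-\omega^j)^i$ in the expansion of $F$ at $\omega^j$. Thus $(z-\omega^j)^{\mu_j}$ divides $F$.

The elements $\omega^j$ with $0\le j<p-1$ are distinct. So $F$ has at least $n$ roots, counted with multiplicity, although its degree is less than $n$. This is a contradiction. **Q.E.D.**

### Proof of Theorem I.4

If $n\le p$, then $\lambda=n$, and the upper bound follows from I.5. If $n>p$, then $\lambda=p^2/n\ge2$. The ideal of any subset of $\mathbf F_p^2$ contains $x^p-x$ and $y^p-y$. So Proposition 1.1 applies and gives
$$g(I)\le1+2.04\,n(1+\log\lambda)\le6\,n\log\lambda .$$

For the lower bound, let $I$ be the ideal of the points I.9. This is allowed because $n\le p^2/2\le p(p-1)$. The ideal contains $x^p-x$ and $y^{p-1}-1$, so every $\mu(t)$ lies in $B_p$. The $n$ lightest cells of $B_p$ form a Ferrers diagram, which is basic by Proposition I.5. This diagram must then be $\mu(t)$. Thus the initial diagrams are exactly the $n$-cuts of $B_p$, and Proposition I.4 completes the proof. **Q.E.D.**

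**Remark 3.1.** Let $n<p$, and regard the points I.9 as integer points with coordinates in $[0,p)$. Every $\Delta_\mu$, with $\mu$ a Ferrers diagram of $n$ cells, is nonzero modulo $p$ and hence nonzero over $\mathbf Q$. These points therefore form an explicit experimental design of maximal fan in the sense of [5]. For $n=p-1$ the design has exactly one point in each row and column of an $n\times n$ grid.

## 4. Bounds in more than two variables

In this section $d\ge3$ is fixed, and implied constants depend only on $d$. We use three published results.

**(A)** (Andrews [1].) For fixed $k\ge2$, a $k$-dimensional polytope with vertices in $\mathbf Z^k$ and volume $v$ has $O(v^{(k-1)/(k+1)})$ vertices.

**(D)** (Dey [7]; see also [9].) Suppose the $N$ elements of a matroid of rank $n$ have weights that are affine functions of a real parameter. Then the least weight of a basis has $O(Nn^{1/3})$ breakpoints. Equivalently, every planar linear image of the base polytope has $O(Nn^{1/3})$ vertices.

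**(S)** (Schmidt [15].) The number of two-dimensional rational subspaces $E\subseteq\mathbf R^d$ for which the lattice $E\cap\mathbf Z^d$ has determinant at most $X$ is $O(X^d)$.

Let $I$ have colength $n$. Its initial diagrams lie in
$$V=\Big\{c\in\mathbf N^d:\ \prod_i(c_i+1)\le n\Big\},\qquad |V|=O(n\log^{d-1}n).$$
The basic subsets of $V$ are the bases of a matroid of rank $n$. Following [2], let $\mathcal B$ be the convex hull of the vectors $\sum_{c\in L}c$, where $L$ runs over these subsets.

By Proposition I.1, each initial diagram is the unique basic set of least weight for a suitable weight vector. So distinct initial diagrams give distinct vertices of $\mathcal B$. Hence $g(I)$ is at most the number of vertices of the full-dimensional lattice polytope
$$\Pi=\mathcal B+[0,1]^d .$$
Put
$$A=n^{2(d-1)},\qquad M=n^{4/3}\log^{d-1}n,\qquad\gamma=\frac{d(d-2)}{d-1}.$$
Since $\Pi$ lies in a cube of side $n^2+1$, its surface area is $O(A)$.

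By the *height* of a facet we mean the Euclidean length of its primitive integral outer normal. We bound the number of facets of small height by covering their normals with planes. Coverings of this kind were studied by Bárány, Harcos, Pach and Tardos [3].

**Lemma 4.1.** *For $H\ge1$, the polytope $\Pi$ has $O(H^\gamma M)$ facets of height at most $H$.*

**Proof.** Let $u\in\mathbf Z^d$ be primitive, with $|u|\le H$. The orthogonal projection of $\mathbf Z^d$ onto $u^\perp$ is a lattice of determinant $1/|u|$. By Minkowski's theorem it contains a nonzero vector of length $O(|u|^{-1/(d-1)})$. A lift of this vector spans, together with $u$, a rational plane of determinant $O(H^{(d-2)/(d-1)})$. By (S), all the normals in question lie in $O(H^\gamma)$ such planes.

Fix one of these planes $E$. A facet whose normal $u$ lies in $E$ projects orthogonally onto an edge, with normal $u$, of the projection of $\Pi$ to $E$. That projection is the Minkowski sum of a planar image of the base polytope and $d$ segments. By (D), it has $O(|V|\,n^{1/3})=O(M)$ edges. **Q.E.D.**

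### Proof of Theorem I.5

For $H=1,2,4,\dots$, let $\mathcal F_H$ be the set of facets with height in $[H,2H)$. Let $N_H$ be the number of vertices lying on at least one of these facets.

For a facet $F$, let $v_F$ be its volume relative to the lattice in its own hyperplane. This is its Euclidean area divided by its height. Therefore
$$v_F\ge\frac1{(d-1)!},\qquad\sum_{F\in\mathcal F_H}v_F=O(A/H). \tag{4.1}$$
By (A), the facet $F$ has $O(v_F^{(d-2)/d})$ vertices. From 4.1 we first obtain
$$N_H=O(A/H). \tag{4.2}$$
Hölder's inequality and Lemma 4.1 give a second estimate,
$$N_H=O\Big((H^\gamma M)^{2/d}\,(A/H)^{(d-2)/d}\Big). \tag{4.3}$$

Define $H_0$ by $H_0^{\gamma+1}=A/M$. Then 4.3 becomes
$$N_H=O\Big(\frac A{H_0}\Big(\frac H{H_0}\Big)^{(2\gamma-d+2)/d}\Big),$$
and the exponent here is positive. We use this estimate for $H<H_0$ and 4.2 for $H\ge H_0$. Summing the two geometric series gives
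$$g(I)=O(A/H_0)=O\big(A^{\gamma/(\gamma+1)}M^{1/(\gamma+1)}\big).$$

Since $\gamma+1=(d^2-d-1)/(d-1)$, the exponent of $\log n$ in this bound is $(d-1)^2/(d^2-d-1)\le1$. The exponent of $n$ is
$$\frac{(d-1)\big(2d(d-2)+\frac43\big)}{d^2-d-1},$$
which equals the number $e_d$ in I.11. **Q.E.D.**

**Remark 4.1.** We do not claim that Theorem I.5 is sharp. For $d=3$ it gives the exponent $44/15$ in place of $3$. By Wagner's bounds on corner cuts [17], generic points give only the exponent $d-1$. We have not determined the true exponent for any $d\ge3$, nor the best constant in I.5.
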